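\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathrm M}
\newcommand{\q}{\operatorname{q}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\New}{\operatorname{New}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\Mp}{\mathrm{Mp}_{2g}(\Z)}
\newcommand{\Or}{\mathrm O}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{center}
{\Large\bf Generators and relations for Siegel modular forms\\[2mm]
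for the Weil representation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{1cm}
\noindent
In every genus we determine the discriminant forms which carry Siegel modular forms not induced from isotropic subgroups. The answer is one inequality for each prime. In genus $g$ the largest possible rank is $2g+2+\lfloor\sqrt{4g+1}\rfloor$. We also determine the discriminant forms for which the isotropic lifts satisfy a linear relation that does not follow from transitivity.

\medskip\noindent
Keywords: Weil representation, Siegel modular forms, newforms, finite theta correspondence

\vspace*{0.8cm}
\begin{tabular}{rl}
1 & Introduction\\
2 & Definitions\\
3 & Reduction to a finite problem\\
4 & Span of the lifts\\
5 & Relations between the lifts\\
6 & Main theorems
\end{tabular}

\section{Introduction}

A discriminant form $D$ defines a representation of the metaplectic group $\Mp$ on $\C[D^g]$, the Weil representation of genus $g$. Siegel theta series and generating series of special cycles transform under it. For an isotropic subgroup $H\subset D$, modular forms for $D_H=H^\bot/H$ can be lifted to $D$. The lifts play the role of oldforms, so a theory of newforms starts with two questions. For which $D$ is there anything besides the lifts? Which linear relations do the lifts satisfy? We answer the first question for all $D$ and all $g$. In the same generality we decide when the obvious relations are the only ones.

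In genus $1$ oldforms were studied by Bruinier \cite{Br}, and Werner \cite{W} gave a sufficient condition for all forms to be old. M\"uller \cite{M1} then settled the first question in genus $1$. His answer is a list, whose $2$-adic part rests on a computer calculation. Weight $0$ is treated in \cite{MS}, and the lifts in higher genus appear in \cite{M2}. For $D$ of odd prime level and rank at most $g$, the decomposition of $\C[D^g]$ into lifts is due to Montealegre-Mora and Gross \cite{MG}, building on Gurevich and Howe \cite{GH}.

To state the results, let $\q$ be the quadratic form of $D$. For a prime $p$ put
\[ E_p(D)=\{a\in D\mid pa=0,\ p\q(a)=0\}. \]
This is a quadratic space over $\F_p$. Let $r_p$ be the dimension of its radical and $n_p$ the dimension of the quotient by the radical. For even $n_p$ put $\epsilon_p=+1$ if this quotient is a sum of hyperbolic planes, and $\epsilon_p=-1$ otherwise. If $p$ is odd, then $n_p+r_p$ is the $p$-rank of $D$ and $n_p$ is the rank of the Jordan component of level $p$. We call $D$ \emph{$g$-small} if for every prime $p$
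\begin{equation}\label{eq:small}
n_p+r_p-\sqrt{2n_p}\le 2g,
\end{equation}
where equality, which forces $n_p=2j^2$ for an integer $j$, is allowed only if $\epsilon_p=(-1)^j$. Our first result is Theorem \ref{thm:A}:

\medskip
{\em A discriminant form carries a Siegel modular form of genus $g$ which is not a sum of lifts from non-trivial isotropic subgroups if and only if it is $g$-small. Every modular form of genus $g$ is a sum of lifts from $g$-small discriminant forms.}
\medskip

Let $U_p$ be the hyperbolic plane of level $p$. Our second result is Theorem \ref{thm:B}:

\medskip
{\em The lifts to $D$ in genus $g$ satisfy a linear relation which does not follow from transitivity if and only if $D\cong D_0\oplus U_p$ for a prime $p$ and a $g$-small discriminant form $D_0$ with $\dim E_p(D_0)\ge g$.}
\medskip

For $g=1$, condition (\ref{eq:small}) is a closed form of the lists in \cite{M1}, and our proof needs no computer. In higher genus the argument with isotropic subgroups in $\gamma^\bot$ used there leads to the bound $3g+2$ for the rank of a $g$-small form of odd order. This is sharp only for $g\le2$. The true maximum is $2g+1+\lfloor\sqrt{4g+1}\rfloor$, which for $g=1,2,\dots$ equals
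\[ 5,\ 8,\ 10,\ 13,\ 15,\ 18,\ \dots \]
Together the two theorems give a presentation of the modular forms for any $D$ by modular forms for discriminant forms of bounded rank. They also give a direct sum decomposition into lifts of newforms when $\rk D\le g+1$, and this range is optimal (Corollary \ref{cor:AL}).

As in \cite{M1}, the theorems concern all weights together. The forms and relations in question exist as soon as the weight exceeds a bound depending only on $g$, subject to parity. For even $g$ we allow the weight to be twisted by the standard representation of $\mathrm{GL}_g$. We do not decide their existence in small fixed weights.

The proof runs as follows. Both problems depend only on a twisted group algebra attached to the pair of spaces $E_p(D)$ and $\F_p^{2g}$. A radical vector in one space can be exchanged for a hyperplane in the other. Repeating this removes all higher Jordan components and ends with a dual pair over $\F_p$. For $p=2$ the orthogonal and the symplectic space may change roles in the last step. A further descent leads to cuspidal representations. The conservation relations give two involutions on these which preserve a quadratic expression in the dimensions, and this is the origin of the square root in (\ref{eq:small}). The relations between lifts are found by averaging over Eichler transformations and from the Gram matrix of the lifts.

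For odd $p$ the facts about cuspidal representations which we use are known. The descent is Kudla's method \cite{Ku}. The conservation relation is due to Pan \cite[Theorem 12.3]{P}, see also \cite{MQZ}. The extremal pairs are the chains of unipotent cuspidal representations of Adams and Moy \cite{AM} and their analogues in odd dimension \cite{LW}. These references exclude characteristic $2$ for orthogonal groups, so we give proofs valid for all $p$.

\section{Definitions}

We write $e(z)=e^{2\pi iz}$. For a discriminant form $(D,\q)$ we denote the bilinear form by $(\cdot,\cdot)$, the signature by $\sign(D)$ and the minimal number of generators by $\rk D$.

The group $\Mp$ consists of the pairs $(M,\phi)$ with $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Sp_{2g}(\Z)$ and $\phi$ a holomorphic square root of $\det(cZ+d)$ on the Siegel half space $\mathbb H_g$. The Weil representation is a unitary representation of $\Mp$ on the space $\C[D^g]$ with orthonormal basis $(e^\gamma)$, see \cite{Z} and \cite[Section 2]{M2}. Suitable preimages of
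\[ T_B=\begin{pmatrix}I&B\\0&I\end{pmatrix},\quad S=\begin{pmatrix}0&-I\\I&0\end{pmatrix},\quad m(C)=\begin{pmatrix}C&0\\0&C^{-T}\end{pmatrix} \]
with $C\in\mathrm{SL}_g(\Z)$ act by
\begin{align*}
T_Be^\gamma&=e\Big(\sum_iB_{ii}\q(\gamma_i)+\sum_{i<j}B_{ij}(\gamma_i,\gamma_j)\Big)e^\gamma,\qquad m(C)e^\gamma=e^{\gamma C^{-1}},\\
Se^\gamma&=\frac{e(-g\sign(D)/8)}{|D|^{g/2}}\sum_{\beta\in D^g}e\Big(-\sum_i(\gamma_i,\beta_i)\Big)e^\beta.
\end{align*}
The element $(I,-1)$ acts as $(-1)^{\sign(D)}$. If $D$ has even signature and level $N$, the representation factors through $\Sp_{2g}(\Z/N\Z)$. This is the transformation law of theta series with characteristics \cite[Chapter 1]{An}. The group $\Or(D)$ permutes the basis and commutes with $\Mp$.

A \emph{weight} is a pair $(k,\kappa)$ of a number $k\in\frac12\Z$ and a rational representation $(\kappa,V_\kappa)$ of $\mathrm{GL}_g(\C)$. The trivial and the standard representation are written $1$ and $\st$. For a finite-dimensional unitary representation $(\rho,V)$ of $\Mp$ let $\M_{k,\kappa}(V)$ be the space of holomorphic functions $F:\mathbb H_g\to V_\kappa\otimes V$ with
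\[ F(MZ)=\phi(Z)^{2k}\big(\kappa(cZ+d)\otimes\rho(M,\phi)\big)F(Z), \]
bounded at $\infty$ if $g=1$. We put $\M_{k,\kappa}(D)=\M_{k,\kappa}(\C[D^g])$.

For an isotropic subgroup $H$ the \emph{lift} $\up_H:\C[D_H^g]\to\C[D^g]$ sends $e^{\gamma+H^g}$ to $\sum_{\mu\in H^g}e^{\gamma+\mu}$. It is injective and commutes with $\Mp$. Its adjoint is the \emph{descent} $\dn_H$. Transitivity means $\up_H\up_{K/H}=\up_K$ for $H\subset K$. The orthogonal complement of the images of the lifts with $H\ne0$ is
\[ \New_g(D)=\bigcap_{H\ne0}\ker\dn_H . \]
By transitivity it is enough to let $H$ run through the isotropic subgroups of prime order. The elements of $\M_{k,\kappa}^{\mathrm{new}}(D)=\M_{k,\kappa}(\New_g(D))$ are the \emph{newforms}.

A \emph{relation} is a family $(v_H)_{H\ne0}$ with $v_H\in\C[D_H^g]$ and $\sum\up_Hv_H=0$. It is \emph{trivial} if it is a sum of families having only the two entries $v_H=\up_{K/H}v$ and $v_K=-v$, where $H\subsetneq K$. We write $\Rel_g(D)$ for the space of relations modulo the trivial ones. Relations between modular forms are defined in the same way. In inductions we allow $g=0$, with $\C[D^0]=\C$.

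\medskip
By a \emph{space} we mean a finite-dimensional $\F_p$-vector space $X$ of one of two kinds. A \emph{quadratic} space carries a quadratic form $Q$ with polar form $b$. An \emph{alternating} space carries an alternating form $b$, and then we put $Q=0$. A vector $x$ is isotropic if $Q(x)=0$, and $\rad X$ consists of the isotropic vectors in $X^\bot$. We call $X$ \emph{regular} if $\rad X=0$ and \emph{non-degenerate} if $X^\bot=0$. The two notions differ only for quadratic spaces of odd dimension over $\F_2$. A regular quadratic space $A$ of even dimension has a sign $\epsilon(A)$, which is $+1$ exactly for sums of hyperbolic planes.

The form on $E_p(D)$ is given by $\q(a)=Q(a)/p$. By the same formula a non-degenerate quadratic space is a discriminant form of even signature. Every quadratic space is of the form $E_p(D)$ for a $p$-group $D$: a cyclic summand of order $p^3$ contributes a radical line, and for $p=2$ a cyclic summand of order $4$ contributes an anisotropic line.

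\section{Reduction to a finite problem}

We first pass from modular forms to $\New_g(D)$ and $\Rel_g(D)$, and then to a single prime.

\begin{prp}\label{prp:poincare}
There is a constant $k_0(g)$ with the following property. Let $k\ge k_0(g)$ and let $V\ne0$ be a finite-dimensional unitary representation on which $(I,-1)$ acts as $(-1)^{2k}$. Then $\M_{k,1}(V)$ or $\M_{k,\st}(V)$ contains a non-zero cusp form. For odd $g$ the same holds for $\M_{k,1}(V)$ or $\M_{k+1,1}(V)$.
\end{prp}
\begin{proof}
Fix $Z_0\in\mathbb H_g$ with stabilizer $\{\pm I\}$ in $\Sp_{2g}(\Z)$, and let $\mathcal Z\subset\Mp$ be the preimage of this group. Choose an eigenvector $v\in V$ of $\mathcal Z$ and $0\neq\xi\in V_\kappa$, and put
\[ f(Z)=\det\big((Z-\bar Z_0)/i\big)^{-k}\,\kappa(Z-\bar Z_0)^{-1}\xi\otimes v. \]
Under the slash action an element above $-I$ multiplies $f$ by a sign. This sign changes if $\kappa=1$ is replaced by $\st$ and, for odd $g$, if $k$ is replaced by $k+1$. So we may assume that $\mathcal Z$ fixes $f$, and we form $F=\sum_{\mathcal Z\backslash\Mp}f|(M,\phi)$.

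Put $\Lambda_M(Z)=(MZ-\bar Z_0)(cZ+d)$. The term belonging to $M$ has norm $|\det\Lambda_M|^{-k}\|\kappa(\Lambda_M)^{-1}\xi\|\|v\|$. In the bounded model centred at $Z_0$ one sees that $\Lambda_M(Z)^{-1}$ is bounded independently of $M$ for $Z$ in a compact set, and that $|\det\Lambda_M(Z_0)|>|\det\Lambda_I(Z_0)|$ unless $M$ fixes $Z_0$. By the classical estimates for Poincar\'e series \cite[Section 6]{Kl}, the series $\sum|\det\Lambda_M|^{-k}$ converges locally uniformly for $k>2g$, and $F$ is a cusp form for large $k$. As $k\to\infty$, the term $M=I$ dominates the sum of all others at $Z_0$. None of these estimates depends on $V$.
\end{proof}

\begin{prp}\label{prp:pointwise}
The space $\M_{k,\kappa}(D)$ is the direct sum of $\M^{\mathrm{new}}_{k,\kappa}(D)$ and the span of the lifts with $H\neq0$. The space of relations between modular forms of weight $(k,\kappa)$ modulo the trivial ones is $\M_{k,\kappa}(\Rel_g(D))$.
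\end{prp}
\begin{proof}
Exact sequences of unitary representations split. Hence the functor $\M_{k,\kappa}$ commutes with kernels, images and quotients.
\end{proof}

Let $L(D)$ be the quotient of $\bigoplus_{H\ne0}\C[D_H^g]$ by the trivial relations. The map $L(D)\to\C[D^g]$ has kernel $\Rel_g(D)$ and cokernel $\New_g(D)$. Write $V_H$ for the image of $\up_H$ and $D_{(p)}$ for the $p$-part of $D$.

\begin{prp}\label{prp:primes}
The space $L(D)$ is obtained from $\bigoplus_{|H|\text{ prime}}V_H$ by identifying the two copies of $V_H\cap V_{H'}$ whenever $H$ and $H'$ are distinct and orthogonal. Moreover
\begin{align*}
\New_g(D)&\cong\bigotimes_p\New_g(D_{(p)}),\\
\Rel_g(D)&\cong\bigoplus_p\Big(\Rel_g(D_{(p)})\otimes\bigotimes_{p'\ne p}\New_g(D_{(p')})\Big).
\end{align*}
\end{prp}
\begin{proof}
For orthogonal $H,H'$ we have $V_H\cap V_{H'}=V_{H+H'}$, so the space described maps to $L(D)$. The inverse map places $v\in V_K$ at any subgroup of $K$ of prime order. It follows that $L(D)$ is the degree $1$ term of the tensor product of the complexes $[L(D_{(p)})\to\C[D_{(p)}^g]]$ modulo the image of the degree $2$ term. Now apply the K\"unneth formula in degrees $0$ and $1$.
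\end{proof}

\section{Span of the lifts}

In this section and the next $p$ is fixed and all discriminant forms are $p$-groups. We write $E(D)=E_p(D)$, $U=U_p$ and $\psi(c)=e(c/p)$.

\subsection*{The algebra of a pair}

A \emph{pair} $(X,Y)$ consists of a quadratic and an alternating space, in either order. Its \emph{excess} is $\dim X-\dim Y$. Let $\A(X,Y)$ be the algebra with generators $u(x,y)$ for $x\in X$, $y\in Y$, subject to $u(x,0)=u(0,y)=1$ and
\begin{equation}\label{eq:u}
\begin{split}
u(x,y)u(x,y')&=\psi(Q(x)b(y,y'))\,u(x,y+y'),\\
u(x,y)u(x',y)&=\psi(Q(y)b(x,x'))\,u(x+x',y),\\
u(x,y)u(x',y')&=\psi(b(x,x')b(y,y'))\,u(x',y')u(x,y).
\end{split}
\end{equation}
The definition is symmetric in $X$ and $Y$.

Let $W_g=\F_p^g\oplus\F_p^g$ with $b((t,s),(t',s'))=t\cdot s'-s\cdot t'$. A direct calculation shows that
\begin{equation}\label{eq:model}
u(a,(t,s))\,e^\gamma=e\Big(\sum_it_i(a,\gamma_i)+\q(a)\,t\cdot s\Big)e^{\gamma+sa},\qquad sa=(s_1a,\dots,s_ga),
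\end{equation}
defines an action of $\A(E(D),W_g)$ on $\C[D^g]$. Up to order, every pair embeds into some $(E(D),W_g)$. After a choice of bases $\A(X,Y)$ is spanned by ordered monomials indexed by $X\otimes Y$. These act as multiples of distinct operators $e^\gamma\mapsto e(\sum_i(\beta_i,\gamma_i))e^{\gamma+\alpha}$, which are unitary and linearly independent. So the action is faithful, $\A(X,Y)$ is semisimple, and subspaces of $X$ and $Y$ give subalgebras.

For an isotropic line $l=\gen x\subset X$ we have the idempotent
\[ P_l=P_x=P_x^Y=\frac1{|Y|}\sum_{y\in Y}u(x,y). \]
A vector in a module $V$ is \emph{new} for $(X,Y)$ if all $P_l$ with $l\subset X$ annihilate it, and \emph{old} if it lies in $\sum_l P_lV$. The $P_l$ are orthogonal projections in (\ref{eq:model}), so every module is the direct sum of its new and its old vectors. A \emph{relation} in $V$ is a family of vectors $v_l\in P_lV$ with sum $0$. It is \emph{trivial} if it is a sum of families with only two entries $v$ and $-v$, placed at orthogonal lines.

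We say that a pair has new vectors, or non-trivial relations, if some module contains a non-zero new vector, or a non-trivial relation. By semisimplicity this can be tested in any faithful module. Having new vectors is preserved when $X$ is made smaller or $Y$ larger.

On $\C[D^g]$ the idempotent $P_l$ is the projection onto the image of $\up_l$. So the new vectors of this module form $\New_g(D)$. By Proposition \ref{prp:primes} its relations modulo the trivial ones form $\Rel_g(D)$.

\begin{lem}\label{lem:rad}
Let $V$ be an $\A(X,Y)$-module.
\begin{enumerate}[(i)]
\item Let $X=X_1\oplus\gen{x_0}$ with $0\neq x_0\in\rad X$, and suppose that $u(x_0,y)$ acts as $\psi(\lambda(y))$ for a linear form $\lambda$. If $\lambda=0$, then all vectors are old and all relations are trivial. If $\lambda\ne0$, then $V$ has the same new vectors for $(X,Y)$ as for $(X_1,\ker\lambda)$. Adding the entries at lines with the same image in $X_1$ identifies the relations for the two pairs, and also the trivial relations.
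\item Let $Y=Y_1\oplus\gen{y_0}$ with $0\neq y_0\in\rad Y$, and suppose that $u(x,y_0)$ acts as $\psi(\mu(x))$ for a linear form $\mu$. Then $V$ has the same new vectors, relations and trivial relations for $(X,Y)$ as for $(\ker\mu,Y_1)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $\lambda=0$, then $P_{x_0}=1$, and trivial relations move every entry of a relation to $\gen{x_0}$. If $\lambda\ne0$, then $P_{x_0}=0$. For non-zero isotropic $x\in X_1$ the idempotent $P_{x+cx_0}$ projects onto the vectors on which $u(x,y)=\psi(-c\lambda(y))$. So these $p$ idempotents are mutually orthogonal with sum $P_x^{\ker\lambda}$. Since idempotents of orthogonal lines commute, the assertions follow.

(ii) We have $P_x=P_x^{Y_1}$ if $\mu(x)=0$ and $P_x=0$ otherwise.
\end{proof}

The $u(x_0,y)$ are central, so every module is a direct sum of modules as in (i). Conversely any $\lambda$ can be imposed on a faithful $\A(X_1,Y)$-module. Thus $(X,Y)$ has new vectors, or non-trivial relations, if and only if $(X_1,Y_1)$ has them for some hyperplane $Y_1\subset Y$. In the same way every $\mu$ can be used in (ii).

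The next lemma is the only additional tool needed for $p=2$.

\begin{lem}\label{lem:two}
Let $p=2$ and let $X$ be a regular quadratic space with $X^\bot=\{0,c\}$, $c\neq0$. Consider $\bar X=X/\gen c$ as an alternating space. Then $(X,Y)$ has new vectors if and only if $(\bar X,(Y,Q_Y))$ has new vectors for some quadratic form $Q_Y$ on $Y$ with polar form $b$.
\end{lem}
\begin{proof}
The $u(c,y)$ are central. By (\ref{eq:u}) they act on a simple module as $(-1)^{Q_Y(y)}$ for such a form $Q_Y$. Every $\bar x\in\bar X$ has a unique isotropic preimage $x$, and that of $\bar x+\bar x'$ is $x+x'+b(x,x')c$. Hence the operators $u(\bar x,y)=u(x,y)$ satisfy (\ref{eq:u}) for $(\bar X,(Y,Q_Y))$. The construction is reversed by putting $u(x+c,y)=(-1)^{Q_Y(y)}u(\bar x,y)$. Finally $P_{\bar x}=P_x$.
\end{proof}

The following way of raising the genus is modelled on the vector in \cite[Lemma 4.5]{M1}.

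\begin{lem}\label{lem:raise}
Let $a\in D$ be isotropic of order $p$ and write $\up=\up_{\gen a}$. Then
\[ \Phi(v)=e^0\otimes\up v-\frac1{p-1}\sum_ze^z\otimes P_z\up v, \]
with $z$ running through the isotropic elements of order $p$, defines an injection $\New_g(D_{\gen a})\to\New_{g+1}(D)$ compatible with isomorphisms of $(D,a)$. In particular, if $(E,W_g)$ has new vectors, then so has $(E\oplus U,W_{g+1})$.
\end{lem}
\begin{proof}
Only the newness of $\Phi(v)$ needs proof. Suppose that $z,z'$ span a totally isotropic plane. This plane contains a vector $z''\in a^\bot\setminus\gen a$, and $P_{z''}\up v=0$ because $v$ is new. Since $P_{z'}P_z=P_{z'}P_zP_{z''}$, we get $P_{z'}P_z\up v=0$.

Now apply $\dn_{\gen{z'}}$ to $e^z\otimes P_z\up v$. The first factor vanishes if $z\not\perp z'$. The second vanishes if $z\perp z'$ and $z\notin\gen{z'}$. Each of the remaining $p-1$ terms gives $e^0\otimes\dn_{\gen{z'}}\up v$. Hence $\dn_{\gen{z'}}\Phi(v)=0$.
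\end{proof}

An isotropic $a\in E(D)$ outside the radical lies in a hyperbolic plane $U=\gen{a,a^*}$ with $Q(a^*)=0$ and $b(a,a^*)=1$. Then $D=D_0\oplus U$ and $E(D)=E(D_0)\oplus U$. The Eichler transformations
\[ n_z:\quad a\mapsto a,\quad a^*\mapsto a^*+z-Q(z)a,\quad\gamma\mapsto\gamma-p(\gamma,z)a\quad(\gamma\in D_0) \]
for $z\in E(D_0)$ form a subgroup $N_a$ of $\Or(D)$. Here $p(\gamma,z)$ is read in $\F_p$. For $w=(t,s)\in W_g$ put $f_w=\sum_{\alpha\in\F_p^g}\psi(t\cdot\alpha)e^{\alpha a+sa^*}$. These vectors form a basis of $\C[U^g]$. Shifting the summation variable $\alpha$ gives
\begin{equation}\label{eq:mixed}
u(a,w')f_w=\psi(b(w',w))f_w,\qquad n_z(f_w\otimes v)=f_w\otimes u(z,w)v
\end{equation}
for $v\in\C[D_0^g]$.

\subsection*{Cuspidal pairs}

Let $(X,Y)$ be a pair of non-degenerate spaces, equal to $(A,W_g)$ up to order. Put $\omega=\omega(X,Y)=\C[A^g]$. The isometry groups $G(A)=\Or(A)$ and $G(W_g)=\Sp_{2g}(\F_p)$ act on $\omega$. We have $hu(x,y)h^{-1}=u(hx,y)$ for $h\in G(X)$. In the symplectic case one checks this on $T_B$ and $S$, writing $(t,s)$ as a column.

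For non-zero isotropic $x\in X$ let $N_x\subset G(X)$ be the group of isometries fixing $x$ and acting trivially on $x^\bot/\gen x$. In the quadratic case this is the group defined above. We have $\omega=\bigoplus_{y\in Y}\omega_{x,y}$, where $u(x,y')$ acts on $\omega_{x,y}$ as $\psi(b(y',y))$. Let $\omega^0_{x,y}\subset\omega_{x,y}$ be the subspace fixed by all $u(x',y)$ with $x'\in x^\bot$. Note that $\omega^0_{x,0}=P_x\omega$.

\begin{lem}\label{lem:jacquet}
The space $\omega^{N_x}$ of $N_x$-invariants is the direct sum of the $\omega^0_{x,y}$ with $Q(y)=0$.
\end{lem}
\begin{proof}
For quadratic $X$ this follows from (\ref{eq:mixed}). For $X=W_g$ we may take $x=(e_1,0)$. Then $\omega_{x,y}$ is spanned by the $e^\gamma$ with $\gamma_1=y$. The group $N_x$ is generated by the $T_B$ with $B$ supported in the first row and column and by the $m(C)$ which add $\gamma_1$ to another $\gamma_j$. On $\omega_{x,y}$ these generators act as $\psi(Q(y))$, $u(y,(e_j,0))$ and $u(y,(0,e_j))$ with $j\ge2$.
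\end{proof}

An irreducible representation of $G(X)$ is \emph{cuspidal} if it has no non-zero invariants under any $N_x$. A vector in $\omega$ is cuspidal if it is orthogonal to all $\omega^{N_x}$ and all $\omega^{N_y}$. Such a vector is new for $(X,Y)$ and for $(Y,X)$, and it generates a sum of cuspidal representations under either group. The pair is cuspidal if it has a non-zero cuspidal vector.

\begin{lem}\label{lem:first}
Let $\tau$ be a cuspidal representation of $G(X)$ and let $Y$ run through a Witt class. Then $\tau$ occurs in some $\omega(X,Y)$, and for the smallest such $Y$ the pair $(X,Y)$ is cuspidal.
\end{lem}
\begin{proof}
Let $Y$ contain a totally isotropic subspace $I$ of dimension $\dim X$. All characters of the commutative algebra $\A(X,I)$ occur in $\omega$. They are indexed by $X^{\dim X}$, and $G(X)$ has a free orbit on this set. So $\omega$ contains the regular representation.

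Now let $Y$ be minimal. As a representation of $G(X)$ we have $P_y\omega\cong\omega(X,y^\bot/\gen y)$. For quadratic $Y$ the isomorphism is the lift. For alternating $Y$ and $y=(e_1,0)$ it is $v\mapsto e^0\otimes v$. Hence the $\tau$-isotypic component is orthogonal to all $P_y\omega$, and also to all $\omega^{N_x}$. By Lemma \ref{lem:jacquet} it remains to show $\omega^0_{y,x}\subset\omega^{N_x}$ for non-zero isotropic $x$ and $y$. A vector in $\omega^0_{y,x}$ is fixed by $u(x,y')$ for $y'\in y^\bot$, so it lies in $\bigoplus_c\omega_{x,cy}$. It is also fixed by $u(x',y)$ for $x'\in x^\bot$, so its components lie in the spaces $\omega^0_{x,cy}$.
\end{proof}

\begin{lem}\label{lem:descent}
If a non-degenerate pair $(X,Y)$ has new vectors, then there is a cuspidal pair $(X_1,Y_1)$ with $X_1\subset X$ and $Y_1\subset Y$ whose excess is at least that of $(X,Y)$.
\end{lem}
\begin{proof}
The new vectors in $\omega$ form a representation of $G(X)$. If it has a cuspidal constituent, we apply Lemma \ref{lem:first}. Otherwise some $N_x$ fixes a new vector $v\ne0$. Write $x^\bot=X'\oplus\gen x$. The components of $v$ in the spaces $\omega^0_{x,y}$ are new for $(x^\bot,Y)$, because the projections onto the $\omega_{x,y}$ are central in $\A(x^\bot,Y)$. Take a non-zero component. Then $y$ is isotropic and non-zero, and we write $y^\bot=Y'\oplus\gen y$. By Lemma \ref{lem:rad}(i) the component is new for $(X',y^\bot)$. By (ii) with $\mu=0$ it is new for $(X',Y')$. This pair is smaller and has the same excess, so induction applies.
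\end{proof}

We obtain the conservation relations by summing the operators $u(a,w)$ in two different orders.

\begin{prp}\label{prp:conserv}
Let $(A,W_g)$ be cuspidal and $n=\dim A$. Then $g\le n\le4g+2$, and the pairs $(A,W_{n-g})$ and $(A^*,W_g)$ are cuspidal. Here $A^*$ has dimension $4g+2-n$ and its Witt class differs from that of $A$ by the anisotropic plane.
\end{prp}
\begin{proof}
Let $v$ be a cuspidal vector. Then $\sum_{a}u(a,w)v=0$ for $w\ne0$, and $\sum_wu(a,w)v=0$ for isotropic $a\ne0$. For $Q(a)\ne0$, formula (\ref{eq:model}) gives $\sum_wu(a,w)=p^g\sigma_a$, where $\sigma_a$ is the reflection in $a$. Computing $\sum_{a,w}u(a,w)v$ in both orders yields
\begin{equation}\label{eq:refl}
\sum_{Q(a)\ne0}\sigma_a\,v=(p^{n-g}-p^g)\,v.
\end{equation}
The sum on the left is central in the group algebra of $\Or(A)$. In every characteristic $\sgn(h)=(-1)^{\rk(h-1)}$ is a character of $\Or(A)$, see \cite[Chapter 11]{T}. It is $-1$ on reflections and trivial on the groups $N_a$. Let $\tau$ be an irreducible constituent of the representation of $\Or(A)$ on the cuspidal vectors. Then $\tau\otimes\sgn$ is cuspidal. By the proof of Lemma \ref{lem:first} it is realized on cuspidal vectors of some pair $(A,W_{g'})$. Now (\ref{eq:refl}) gives $p^{n-g'}-p^{g'}=p^g-p^{n-g}$. The left side is strictly decreasing in $g'$, so $g'=n-g$.

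For $c\in\F_p^\times$ write $\sum_a\psi(cQ(a))=p^{n/2}\eta_A(c)$. The number $\eta_A(c)$ depends only on the Witt class of $A$ and changes sign when the anisotropic plane is added. Let $T_{w,c}$ be the transvection $w'\mapsto w'-c^{-1}b(w,w')w$. Then
\[ \sum_a\psi(cQ(a))u(a,w)=p^{n/2}\eta_A(c)\,T_{w,c}. \]
For $w=(e_1,0)$ this follows by completing the square, for other $w\ne0$ by conjugation, and for $w=0$ it is clear. We compute $\sum_{c\in\F_p}\sum_{a,w}\psi(cQ(a))u(a,w)v$. Summing over $c$ first gives $p^{2g+1}v$, and the terms with $c=0$ contribute $p^nv$. Hence
\begin{equation}\label{eq:transv}
\sum_{c\ne0}\eta_A(c)\sum_wT_{w,c}\,v=(p^{2g+1-n/2}-p^{n/2})\,v.
\end{equation}
The operator on the left is central in the group algebra of $\Sp_{2g}(\F_p)$. Take an irreducible constituent of the representation of this group on the cuspidal vectors, and apply Lemma \ref{lem:first} in the Witt class of $A^*$. The left side of (\ref{eq:transv}) changes sign. The right side is strictly decreasing in $n$ and changes sign under $n\mapsto4g+2-n$. This determines the dimension of $A^*$.
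\end{proof}

Let $A$ be a regular quadratic space of dimension $n$. We call an integer $\delta$ \emph{admissible} for $A$ if $\delta<\sqrt{2n}$, or if $\delta=\sqrt{2n}$ and $\epsilon(A)=(-1)^{\delta/2}$. Admissibility is preserved when $\delta$ is decreased and when $A$ is replaced by a regular space containing it.

\begin{prp}\label{prp:cusp}
The excess of a cuspidal pair $(A,W_g)$ is admissible for $A$. For $\delta\ge0$ there is a cuspidal pair $(A,W_g)$ of excess $\delta$ in each of the following cases.
\begin{enumerate}[(i)]
\item $\delta$ is even, $\dim A=\delta^2/2$ and $\epsilon(A)=(-1)^{\delta/2}$.
\item $\delta$ is even, $\dim A=\delta^2/2+2$ and $\epsilon(A)=-(-1)^{\delta/2}$.
\item $\delta$ and $p$ are odd, and $A$ is either of the two regular spaces of dimension $(\delta^2+1)/2$.
\end{enumerate}
\end{prp}
\begin{proof}
The operations in Proposition \ref{prp:conserv} send $(n,\delta)$ to $(n,-\delta)$ and to $(n+2-2\delta,2-\delta)$. Both preserve $2n-\delta^2$ and, for even $\delta$, the sign $\epsilon(A)(-1)^{\delta/2}$. By applying them alternately we reach $\delta\in\{0,1\}$. As $n\equiv\delta\bmod2$, we then have $2n-\delta^2\ge0$, with equality only for $A=0$. This proves the first claim.

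The pair $(0,W_0)$ is cuspidal. For odd $p$ so is $(A,W_0)$ with $A$ either regular space of dimension $1$. If $A$ is the anisotropic plane, then $(A,W_1)$ is cuspidal, by Lemma \ref{lem:first} applied to a non-trivial constituent of $\C[A]$. The first operation followed by the second raises $\delta$ by $2$. Starting from these pairs we get all the cases.
\end{proof}

\subsection*{The criterion}

\begin{thm}\label{thm:local}
Let $E=A\oplus\rad E$ be a quadratic space and $g\ge0$. Then $(E,W_g)$ has new vectors if and only if $\delta=\dim E-2g$ is admissible for $A$.
\end{thm}
\begin{proof}
Put $n=\dim A$ and $r=\dim\rad E$. By Lemma \ref{lem:rad}(i), the pair $(E,W_g)$ has new vectors if and only if $(A,Y)$ has them for some $Y\subset W_g$ of codimension $r$.

Suppose that this is the case. We apply Lemma \ref{lem:rad} until both spaces are regular. No step lowers the excess, and $A$ is replaced by a subspace. So we may assume that $r=0$. If $A$ is non-degenerate, Lemma \ref{lem:descent} and Proposition \ref{prp:cusp} show that $\delta$ is admissible. Otherwise Lemmas \ref{lem:two} and \ref{lem:descent} give a cuspidal pair $(X_1,Y_1)$ of excess $\delta_1\ge\delta-1$, where $Y_1$ is quadratic and $\dim X_1\le n-1$. By the proof of Proposition \ref{prp:cusp},
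\[ \delta_1^2\le2\dim Y_1\le2(n-1-\delta_1). \]
Hence $(\delta_1+1)^2\le2n-1$ and $\delta<\sqrt{2n}$.

Conversely let $\delta$ be admissible. First assume $r=0$ and $\delta\ge0$. Then $n\equiv\delta\bmod2$, and $A$ arises by adding hyperbolic planes to a space in Proposition \ref{prp:cusp}, or to the regular space over $\F_2$ of dimension $(\delta^2+1)/2$. By Lemma \ref{lem:raise} only this last space remains to be treated. Write $\delta=2j+1$. Propositions \ref{prp:cusp}(i) and \ref{prp:conserv} give a cuspidal pair whose quadratic member has dimension $2j^2$ and whose alternating member has dimension $2j^2+2j$. Lemma \ref{lem:two} turns it into the required pair. If $r=0$ and $\delta<0$, we use $W_{\lfloor n/2\rfloor}\subset W_g$, for which the excess is $0$ or $1$ and is admissible.

Now let $r$ be arbitrary and put $d=2g-r=n-\delta$. Since $n-\sqrt{2n}>-1$, we have $d\ge0$. If $n=0$, any $Y$ of dimension $d$ will do. If $d$ is even, we take $Y=W_{d/2}$. Let $d=2h+1$ and $n>0$, and take $Y=W_h\oplus\gen{y_0}$ with $y_0\in\rad Y$. By Lemma \ref{lem:rad}(ii) and the case $r=0$ it suffices to find a regular hyperplane of $A$ for which $\delta$ is admissible. Regular hyperplanes exist, and both signs occur if $n\ge3$ is odd. For $\delta<0$ any of them will do. For $\delta\ge0$ the numbers $n$ and $\lceil\delta^2/2\rceil$ have opposite parity, so that $n-1\ge\lceil\delta^2/2\rceil$. We take any regular hyperplane if $\delta$ is odd, and one of sign $(-1)^{\delta/2}$ if $\delta$ is even.
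\end{proof}

\section{Relations between the lifts}

Let $E=E(D)$ and $V=\C[D^g]$. We start with the Gram matrix of the lifts. Let $l,m\subset E$ be isotropic lines. Then $\dn_l\up_l=p^g$. If $l$ and $m$ are distinct and orthogonal, the image of $\dn_l\up_m$ consists of old vectors. If they are not orthogonal, then $D_l$ and $D_m$ are both identified with $(l+m)^\bot$, and $\dn_l\up_m$ is the resulting unitary isomorphism $\varphi_{lm}$.

Write a relation as $(\up_lv_l)$ and let $v_l'$ be the new component of $v_l\in\C[D_l^g]$. Applying $\dn_l$ gives
\begin{equation}\label{eq:gram}
p^gv'_l+\sum_{m\not\perp l}\varphi_{lm}v'_m=0.
\end{equation}
Conversely let $(v_l')$ be a family of new vectors satisfying (\ref{eq:gram}) for all $l$ with $v_l'\ne0$. Then $\|\sum\up_lv_l'\|^2=0$, so $(\up_lv'_l)$ is a relation. We call a non-zero relation of this kind \emph{primitive}. It is non-trivial, since all $v_l'$ vanish for a trivial relation. Any relation with some $v_l'\ne0$ yields a primitive one.

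\begin{prp}\label{prp:nec}
If $(E,W_g)$ has non-trivial relations, then $E=E_0\oplus U$, where $(E_0,W_g)$ has new vectors and $g\le\dim E_0$.
\end{prp}
\begin{proof}
We use induction on $g$. A relation supported on lines in $\rad E$ is trivial, as one sees by splitting $V$ into joint eigenspaces of the central idempotents of these lines. So the $\Or(D)$-module $\Rel_g(D)$ is a subquotient, and hence a quotient, of $\bigoplus_{l\not\subset\rad E}P_lV$. By (\ref{eq:mixed}) the group $N_a$ fixes $P_aV$ pointwise. Hence some $N_a$ fixes a non-zero class in $\Rel_g(D)$, say that of $(\up_lv_l)$. Write $D=D_0\oplus U$ with $a\in U$, and put $E_0=E(D_0)$. Assume that the assertion fails for $E_0$.

We claim that $v_l'=0$ for all $l\not\perp a$. If $(E_0,W_g)$ has no new vectors, this holds because $D_l\cong D_0$. Otherwise $g>\dim E_0$. The sum in (\ref{eq:gram}) has at most $p^{\dim E_0}$ terms, so a $v_l'$ of maximal norm vanishes.

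For $l\not\perp a$ we have $D_l\cong(l+\gen a)^\bot$. By the claim, $\up_lv_l$ is a sum of vectors in spaces $P_lP_mV$ with $m\perp l$ and $m\perp a$. After adding a trivial relation, our relation is therefore supported on lines in $a^\bot$. After averaging it is also $N_a$-invariant.

Decompose it according to $V=\bigoplus_wf_w\otimes\C[D_0^g]$. Each component is an $N_a$-invariant relation for $(E_0\oplus\gen a,W_g)$, and one of them is non-trivial. By Lemma \ref{lem:rad}(i) it belongs to some $w\ne0$, so that $g\ge1$, and it gives a non-trivial relation for $(E_0,w^\bot)$. The group $N_a$ permutes the lines above a given line in $E_0$. So by (\ref{eq:mixed}) the entries of the latter relation are fixed by all $u(z,w)$ with $z\in E_0$. By Lemma \ref{lem:rad}(ii) with $\mu=0$, the pair $(E_0,W_{g-1})$ has non-trivial relations.

By induction $E_0=E_1\oplus U$, where $(E_1,W_{g-1})$ has new vectors and $g-1\le\dim E_1$. Then $g\le\dim E_0$, and $(E_0,W_g)$ has new vectors by Lemma \ref{lem:raise}. This contradicts our assumption.
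\end{proof}

\begin{prp}\label{prp:suff}
Let $E=E_0\oplus U$ and let $g_0(E_0)$ be the least $g\geq0$ for which $(E_0,W_g)$ has new vectors. If $g_0(E_0)\le g\le\dim E_0$, then $(E,W_g)$ has non-trivial relations.
\end{prp}
\begin{proof}
Write $E_0=E(D_0)$, $U=\gen{a,a^*}$ and $D=D_0\oplus U$. We give three constructions of primitive relations and then combine them.

\emph{Step 1: $g=g_0(E_0)$, or $D_0$ is the anisotropic plane and $g=1$.}
Choose a new vector $v\ne0$ in $\C[D_0^g]$, cuspidal in the second case. We have $\up_{\gen{a^*}}v=p^{-g}\sum_wf_w\otimes v$. By (\ref{eq:mixed}),
\[ \sum_{z\in E_0}n_z\up_{\gen{a^*}}v=p^{-g}\sum_wf_w\otimes v_w,\qquad v_w=\sum_{z\in E_0}u(z,w)v. \]
Let $w\ne0$. In the second case $v_w=0$. In the first case $v_w$ is old for $(E_0,w^\bot)$ by Lemma \ref{lem:rad}(ii), because it is fixed by all $u(z,w)$ and $(E_0,W_{g-1})$ has no new vectors. By Lemma \ref{lem:rad}(i) the right side, including the term $w=0$, lies in $\sum_{l\perp a}P_lV$. The lines $n_z\gen{a^*}$ are distinct and not orthogonal to $a$. We obtain a relation whose entry at $\gen{a^*}$ is the lift of $v$, and hence a primitive relation.

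\emph{Step 2: $E_0$ is regular and $g=\dim E_0$.}
For regular $E$, a non-zero relation is primitive if and only if its entry at each $l$ is annihilated by all $P_m$ with $m\perp l$, $m\ne l$. So we may work in any faithful module. Embed $E_0$ in a non-degenerate space $\tilde E_0$ and use $\C[\tilde E^g]$, where $\tilde E=\tilde E_0\oplus U$. Let $G\subset\Or(\tilde E)$ be the pointwise stabilizer of $E^\bot$. It preserves $E$. Choose $\gamma\in\tilde E_0^g$ such that $z\mapsto(b(z,\gamma_i))_i$ is an isomorphism $E_0\to\F_p^g$. The vector
\[ v=\sum_{s\in\F_p^g}e^{\gamma+sa}=\sum_{z\in E_0}n_ze^\gamma \]
is fixed by $P_a$ and annihilated by $P_m$ for every other isotropic line $m\subset E\cap a^\bot$. Place at $l$ the sum of the $\sgn(h)hv$ over the $h\in G$ with $ha\in l$. These entries add up to $|E_0|\sum_{h\in G}\sgn(h)he^\gamma$. This is zero because the reflection in $a-a^*$ fixes $\gamma$.

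The coefficient of $e^\gamma$ in the entry at $\gen a$ is the sum of $\sgn(h)$ over those $h\in G$ which stabilize $\gen a$ and fix the $\gamma_i$ modulo $a$. Since the $\gamma_i$ and $E^\bot$ span $\tilde E_0$, such an $h$ acts trivially on $a^\bot/\gen a$. So it is the product of an Eichler transformation and a map $a\mapsto ca$, $a^*\mapsto c^{-1}a^*$, and $\sgn(h)=1$. The relation is therefore non-zero and primitive.

\emph{Step 3: a primitive relation for $(E,W_g)$ with $E$ regular gives one for $(E\oplus U,W_{g+1})$.}
Let $(\up_lv_l)$ be the given relation. Put $D'=D\oplus U'$ with $U'\cong U$, and let $a'\in U'$ be non-zero and isotropic. Above each isotropic line $l\subset E$ there are $p$ lines $l'\subset E\oplus\gen{a'}$. The subquotient of $D'_{l'}$ defined by $a'$ is $D_l$, so Lemma \ref{lem:raise} gives new vectors $v_{l'}=\Phi(v_l)$. At all other lines we put $0$. For $l'\not\perp m'$ the isomorphism $D'_{m'}\cong D'_{l'}$ fixes $a'$ and induces the isomorphism $D_m\cong D_l$. Hence
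\[ p^{g+1}v_{l'}+\sum_{m'\not\perp l'}\varphi_{l'm'}v_{m'}=p\,\Phi\Big(p^gv_l+\sum_{m\not\perp l}\varphi_{lm}v_m\Big)=0. \]
This is (\ref{eq:gram}) for the new family, which is non-zero because $\Phi$ is injective.

\emph{Step 4: $E_0$ is regular.}
We find primitive relations by induction on $\dim E_0$. If $E_0$ is anisotropic, then $g_0(E_0)=0$ and $\dim E_0\le2$, so Steps 1 and 2 cover all cases. If $E_0=E_1\oplus U$, Step 3 covers $g_0(E_1)+1\le g\le\dim E_0-1$. As $g_0(E_1)\le g_0(E_0)$, Steps 1 and 2 cover the rest.

\emph{Step 5: the general case.}
Let $E_0=A_0\oplus\rad E_0$ and $r=\dim\rad E_0$. Take $g_0(A_0)\le h\le\dim A_0$ and $\lceil r/2\rceil\le j\le r$. Then $W_{h+j}$ has a subspace $Y$ of codimension $r$ which is the sum of $W_h$ and a radical of dimension $2j-r$. By Step 4 and Lemma \ref{lem:rad}(ii) the pair $(A_0\oplus U,Y)$ has non-trivial relations. By Lemma \ref{lem:rad}(i) so has $(E,W_{h+j})$. This covers
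\[ g_0(A_0)+\lceil r/2\rceil\le g\le\dim E_0. \]
Theorem \ref{thm:local} gives $g_0(A_0)\le g_0(E_0)-\lfloor r/2\rfloor$. So only $g=g_0(E_0)$ can be missing, and this is Step 1.
\end{proof}

\section{Main theorems}

We return to arbitrary discriminant forms and let $g\ge1$.

\begin{thm}\label{thm:A}
A discriminant form $D$ has non-zero newforms of genus $g$ if and only if it is $g$-small. In this case, for every $k\ge k_0(g)$ with $2k\equiv\sign(D)\bmod2$, there is a non-zero new cusp form of weight $(k,1)$ or $(k,\st)$. For odd $g$ there is one of weight $(k,1)$ or $(k+1,1)$. For every $D$ and every weight,
\[ \M_{k,\kappa}(D)=\sum_{H:\ D_H\text{ is $g$-small}}\up_H\M^{\mathrm{new}}_{k,\kappa}(D_H). \]
\end{thm}
\begin{proof}
The form $D$ is $g$-small exactly if $\dim E_p(D)-2g$ is admissible for $E_p(D)/\rad E_p(D)$ for all $p$. By Theorem \ref{thm:local} and Proposition \ref{prp:primes} this is equivalent to $\New_g(D)\ne0$. Proposition \ref{prp:poincare} gives the statements on existence. The last formula follows from Proposition \ref{prp:pointwise} by transitivity and induction on $|D|$.
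\end{proof}

\begin{cor}\label{cor:rank}
Put $b_g=2g+1+\lfloor\sqrt{4g+1}\rfloor$. The largest $p$-rank of a $g$-small discriminant form is $b_g$ for odd $p$ and $b_g+1$ for $p=2$.
\end{cor}
\begin{proof}
For $d=\dim E_p(D)$, condition (\ref{eq:small}) implies $d-\sqrt{2d}\le2g$, which is equivalent to $d\le b_g$. A regular space of dimension $b_g$, of suitable sign if $b_g$ is even, satisfies the condition. For odd $p$ the $p$-rank equals $d$. For $p=2$ the space $E_2(D)$ has index at most $2$ in the $2$-torsion of $D$. Every regular space occurs with index $2$: add to a non-degenerate space one or two copies of $\Z/2\Z$ with $\q(1)=1/4$.
\end{proof}

\begin{thm}\label{thm:B}
The lifts of modular forms of genus $g$ to $D$ satisfy a non-trivial relation in some weight if and only if $D\cong D_0\oplus U_p$ for a prime $p$ and a $g$-small discriminant form $D_0$ with $\dim E_p(D_0)\ge g$. The weight can be chosen as in Theorem \ref{thm:A}.
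\end{thm}
\begin{proof}
By Proposition \ref{prp:primes} we have $\Rel_g(D)\ne0$ if and only if there is a prime $p$ with $\Rel_g(D_{(p)})\ne0$ and $\New_g(D_{(p')})\ne0$ for all $p'\ne p$. A hyperbolic plane in $E_p(D)$ is an orthogonal summand of $D$. So Propositions \ref{prp:nec} and \ref{prp:suff} and Theorem \ref{thm:local} turn this into the stated condition. Now apply Propositions \ref{prp:poincare} and \ref{prp:pointwise}.
\end{proof}

\begin{cor}\label{cor:AL}
Let $D$ be a discriminant form and $(k,\kappa)$ a weight.
\begin{enumerate}[(i)]
\item Let $\mathcal S$ be the set of isotropic subgroups $H$ with $\rk D_H\le b_g+3$. Then $\M_{k,\kappa}(D)$ is the quotient of $\bigoplus_{H\in\mathcal S}\M_{k,\kappa}(D_H)$ by the identifications $F\sim\up_{K/H}F$ for $H\subset K$ in $\mathcal S$.
\item If $\rk D\le g+1$, then
\[ \M_{k,\kappa}(D)=\bigoplus_H\up_H\M_{k,\kappa}^{\mathrm{new}}(D_H), \]
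where $H$ runs through all isotropic subgroups. For $D$ of odd prime level and rank $g+2$ this fails in some weight.
\end{enumerate}
\end{cor}
\begin{proof}
We use induction on $|D|$. Let $L=\M_{k,\kappa}(L(D))$. This is the direct limit of the spaces $\M_{k,\kappa}(D_H)$ with $H\ne0$ under the lifts.

(i) The assertion is clear if $0\in\mathcal S$. Otherwise $\M_{k,\kappa}(D)=L$ by the two theorems and Corollary \ref{cor:rank}. By induction each $\M_{k,\kappa}(D_H)$ with $H\neq0$ is the direct limit over the $K\in\mathcal S$ containing $H$. Hence $L$ is the direct limit over $\mathcal S$.

(ii) In both situations all $D_H$ with $H\ne0$ have rank at most $g+1$. By induction $L=\bigoplus_{H\ne0}\M^{\mathrm{new}}_{k,\kappa}(D_H)$. So the sum is direct if and only if all relations of weight $(k,\kappa)$ are trivial. If $\rk D\le g+1$, this holds by Theorem \ref{thm:B}. If $D$ has odd prime level $p$ and rank $g+2$, then $D=D_0\oplus U_p$ with $\dim E_p(D_0)=g$. Such a $D_0$ is $g$-small, so Theorem \ref{thm:B} gives a non-trivial relation.
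\end{proof}

\end{document}
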